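\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal regularity for $H^{\frac12}$ forms by two energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-autonomous Cauchy problem
\[
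u'(t)+A(t)u(t)=f(t),\qquad u(0)=u_0,
\]
for operators $A(t)$ defined by sesquilinear forms on a Hilbert space. Achache and Ouhabaz proved maximal $L^2$-regularity when the forms are piecewise $H^{\frac12}$ in time, have the uniform Kato square root property, and make a certain Dini integral arbitrarily small. We give a short proof of their theorem. It rests on a Gronwall inequality for the adjoint equation and an energy estimate for time differences of the solution. The proof also shows that the Dini integral need only be bounded.

\vspace{.5cm}
\noindent\textbf{keywords:} Maximal regularity, non-autonomous forms, Kato square root property, energy estimates
\end{abstract}

\section{Introduction}

Let $\V\hookrightarrow_d\Hi\hookrightarrow_d\V'$ be a Gelfand triple of separable Hilbert spaces over $\R$ or $\C$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $\Hi$, and $\langle\cdot,\cdot\rangle$ for the pairing of the antidual $\V'$ with $\V$. Both brackets are linear in the first entry. Let $\fra(t)$, $0\le t\le\tau$, be sesquilinear forms such that, for some $M,\delta>0$ and $\nu\in\R$, and for all $v,w\in\V$,
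\begin{itemize}
\item[] [H1]: each $\fra(t)$ has domain $\V$, and $t\mapsto\fra(t,v,w)$ is measurable,
\item[] [H2]: $|\fra(t,v,w)|\le M\|v\|_\V\|w\|_\V$,
\item[] [H3]: $\Re\fra(t,v,v)+\nu\|v\|^2\ge\delta\|v\|_\V^2$.
\end{itemize}
Define $\A(t)\in\LL(\V,\V')$ by $\langle\A(t)v,w\rangle=\fra(t,v,w)$, and let $A(t)$ be its part in $\Hi$. The problem under study is
\begin{equation}\label{P}\tag{P}
\left\{
\begin{array}{rcl}
u'(t)+A(t)u(t)&=&f(t),\quad t\in(0,\tau],\\
u(0)&=&u_0.
\end{array}\right.
\end{equation}

\begin{definition}
Given $u_0$, we say that \eqref{P} has maximal $L^2$-regularity in $\Hi$ if to each $f\in L^2(0,\tau;\Hi)$ there corresponds exactly one $u\in H^1(0,\tau;\Hi)$ with $u(0)=u_0$ such that $u(t)\in D(A(t))$ and the equation holds for almost every $t$.
\end{definition}

A theorem of J.L.~Lions \cite{Li} solves the equation in the larger space $\V'$. For $u_0\in\Hi$ and $f\in L^2(0,\tau;\V')$, there is a unique $u$ in $L^2(0,\tau;\V)\cap H^1(0,\tau;\V')$ with
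\begin{equation}\label{Pp}\tag{P'}
u'(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0.
\end{equation}
Lions' problem asks how much regularity in $t$ ensures that $u'\in L^2(0,\tau;\Hi)$ when $f\in L^2(0,\tau;\Hi)$.

For $u_0=0$, Lions showed that symmetric $C^1$ forms are admissible. Ouhabaz and Spina \cite{OS} treated $C^\alpha$ forms with $\alpha>\frac12$, and Haak and Ouhabaz \cite{HO} extended this to Dini moduli and non-zero initial data. Dier \cite{Di} treated symmetric forms of bounded variation, and Dier and Zacher \cite{DZ} the classes $H^\alpha$ with $\alpha>\frac12$. For divergence form operators, Auscher and Egert \cite{AE} reached the order $\frac12$ under a condition of BMO type. On the negative side, Fackler \cite{Fa} showed that $C^{\frac12}$ is insufficient, and Niebel \cite{Ni} recently did so for a scalar diffusion equation on an interval. The survey \cite{ADF} singled out $H^{\frac12}$ as the critical case. Achache and Ouhabaz \cite[Theorem~2.2]{AO} proved maximal regularity in this case, assuming the uniform Kato square root property and the smallness condition \eqref{small} below. See \cite{AT} for results in weighted spaces.

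The purpose of this paper is to give a simpler proof of the theorem of Achache and Ouhabaz. Their proof starts from a representation of $u(t)$ as a sum of three terms involving $e^{-rA(t)}$. These terms are estimated first in $L^\infty(0,\tau;\V)$, where a Neumann series is summed on short intervals, and again in $L^2(0,\tau;\Hi)$ after applying $A(t)$. This requires resolvent bounds, contour integrals, quadratic estimates, and the boundedness of a non-autonomous singular integral operator.

We keep their plan of bounding $u$ in $L^\infty(0,\tau;\V)$ first, and carry out both steps by energy estimates. For the first step, we show that a solution $z$ of the adjoint equation, run backwards from time $t$, has a Lyapunov function
\[
E(r)=\|A(t)^{*\,-\frac12}z(r)\|^2+\alpha\, r\,\|z(r)\|^2
\]
(here $\nu=0$, and $\alpha>0$ is a constant). Gronwall's lemma then takes the place of the Neumann series, and no smallness is needed. For the second step, we estimate $u(\cdot+h)-u$ on the real line and integrate against $dh/h^2$. This gives the norm of $u'$ directly, with no approximation of the forms.

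The second step borrows from earlier work. The multiplier $1-i\kappa\sgn\xi$ that it uses goes back to Kaplan \cite{Kap}. Dier and Zacher \cite{DZ} and Auscher and Egert \cite{AE} combined it with an extension to the real line and a commutator estimate, and our quantity $Q$ in \eqref{Q} is the commutator integral of \cite[Section~5]{DZ}. Time differences and the weight $r$ are classical tools for parabolic equations. The function $E$ and the removal of smallness are, to our knowledge, new.

Section~\ref{s2} states the results. Section~\ref{s3} contains two lemmas on a single operator, and Section~\ref{s4} the two energy estimates. They are combined in Section~\ref{s5}, and Section~\ref{s6} gives an example. The variants in \cite{AO} for perturbations of lower order are not considered here.

\section{Main results}\label{s2}

We use the following form of the square root property. It is the one in \cite{AO}, where it is stated after normalising $\nu$ to $0$.

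\begin{definition}
The forms have the uniform Kato square root property if there are $C_1,C_2>0$ such that, for all $t\in[0,\tau]$, the operator $(\nu+A(t))^{\frac12}$ has domain $\V$ and
\begin{equation}\label{kato}
C_1\|v\|_\V\le\|(\nu+A(t))^{\frac12}v\|\le C_2\|v\|_\V\qquad(v\in\V).
\end{equation}
\end{definition}

Put $\omega(t,s):=\|\A(t)-\A(s)\|_{\LL(\V,\V')}$. For an open interval $I\subset(0,\tau)$, set
\[
N(I):=\int_I\int_I\frac{\omega(t,s)^2}{|t-s|^2}\,ds\,dt,
\qquad
K(I):=\sup_{t\in I}\int_I\frac{\omega(t,s)^2}{|t-s|}\,ds .
\]
Thus $N(I)$ is the square of the seminorm of $\A$ in $H^{\frac12}(I;\LL(\V,\V'))$. By a partition we mean a family of intervals $I_i=(\tau_{i-1},\tau_i)$ with $0=\tau_0<\dots<\tau_n=\tau$. The map $\A$ is piecewise in $H^{\frac12}$ if all the $N(I_i)$ are finite for some partition.

\begin{theorem}\label{main}
Assume \textup{[H1]--[H3]} and the uniform Kato square root property. Assume that there is a partition with $N(I_i)<\infty$ and $K(I_i)<\infty$ for every $i$. Then \eqref{P} has maximal $L^2$-regularity in $\Hi$ for every $u_0\in\V$. The solution lies in $\V$ at every time, and
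\begin{multline}\label{apriori}
\sup_{0\le t\le\tau}\|u(t)\|_\V+\|u\|_{H^1(0,\tau;\Hi)}+\|A(\cdot)u(\cdot)\|_{L^2(0,\tau;\Hi)}\\
\le C\left[\|u_0\|_\V+\|f\|_{L^2(0,\tau;\Hi)}\right],
\end{multline}
where $C$ does not depend on $u_0$ or $f$.
\end{theorem}

The main theorem of \cite{AO} is a special case.

\begin{corollary}[Achache--Ouhabaz]\label{corAO}
Assume \textup{[H1]--[H3]} and the uniform Kato square root property. Assume that $\A$ is piecewise in $H^{\frac12}(0,\tau;\LL(\V,\V'))$ and that
\begin{equation}\label{small}
\text{for each }\varepsilon>0\text{ there is a partition with }\max_iK(I_i)<\varepsilon.
\end{equation}
Then \eqref{P} has maximal $L^2$-regularity in $\Hi$ for every $u_0\in\V$, and \eqref{apriori} holds.
\end{corollary}

\begin{proof}
Neither $N(I)$ nor $K(I)$ increases when $I$ shrinks. Take a common refinement of a partition on which $N$ is finite and the partition given by \eqref{small} for $\varepsilon=1$, and apply Theorem~\ref{main}.
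\end{proof}

\section{Preparatory lemmas}\label{s3}

From now on the scalars are complex, since the real case follows by complexification. We also take $\nu=0$. Indeed, multiplying $u$ and $f$ by $e^{-\nu t}$ replaces $A(t)$ by $\nu+A(t)$ and leaves $\omega$ unchanged. In this section and the next, $C$ denotes constants that depend only on $M,\delta,C_1,C_2$ and the embedding $\V\hookrightarrow\Hi$.

For an interval $I$, let $W(I):=L^2(I;\V)\cap H^1(I;\V')$. Along with Lions' theorem we use its standard companion \cite[Chapter~XVIII]{DL}: functions $v,w\in W(I)$ are continuous from $\overline I$ to $\Hi$, and $(v,w)$ is absolutely continuous with
\begin{equation}\label{product}
\frac{d}{dt}(v,w)=\langle v',w\rangle+\overline{\langle w',v\rangle}.
\end{equation}
The adjoint $\A(t)^*\in\LL(\V,\V')$ is defined by $\langle\A(t)^*v,w\rangle=\overline{\fra(t,w,v)}$. Its form also satisfies [H1]--[H3].

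For the rest of this section we fix $t$ and drop it from the notation. We assume \eqref{kato} and put $S:=A^{\frac12}$. Since $S^2=A$ is invertible, $S$ is an isomorphism from $\V$ onto $\Hi$, and it maps $D(A)$ onto $\V$. We may therefore define $T:\V'\to\Hi$ by
\[
(T\psi,Sv)=\langle\psi,v\rangle\qquad(\psi\in\V',\ v\in\V).
\]
This operator is the extension of $A^{*\,-\frac12}$ to $\V'$. By \eqref{kato},
\begin{equation}\label{T}
C_2^{-1}\|\psi\|_{\V'}\le\|T\psi\|\le C_1^{-1}\|\psi\|_{\V'}.
\end{equation}
The first lemma says that $\A^*$ is coercive, with $\Hi$ in the role of $\V$, for this equivalent norm on $\V'$. It is a version of the classical duality between $A^{\frac12}$ and $A^{*\,\frac12}$ (see \cite{Kat}), and we prove it directly.

\begin{lemma}\label{lemT}
Let $\alpha:=\delta C_1^2/M^2$. Then $\Re(T\A^*z,Tz)\ge\alpha\|z\|^2$ for all $z\in\V$.
\end{lemma}

\begin{proof}
The Lax--Milgram lemma gives $\zeta\in\V$ with
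\begin{equation}\label{LM}
\fra(v,\zeta)=(Sv,z)\qquad(v\in\V).
\end{equation}
As $S$ is onto $\Hi$, it follows that $\|z\|\le MC_1^{-1}\|\zeta\|_\V$. Taking $v=S^{-1}x\in D(A)$ in \eqref{LM} gives $(Sx,\zeta)=(x,z)$ for all $x\in\V$, which means that $\zeta=Tz$. Now let $p:=S^{-1}\zeta\in D(A)$. Then
\[
(Tz,T\A^*z)=(Sp,T\A^*z)=\fra(p,z)=(Ap,z)=(S\zeta,z)=\fra(\zeta,\zeta),
\]
and the real part is at least $\delta\|\zeta\|_\V^2\ge\alpha\|z\|^2$.
\end{proof}

The second lemma is standard (compare \cite[Lemma~3.5]{AO}). We use it to continue solutions to the real line.

\begin{lemma}\label{lemS}
For $x\in\V$, the function $v(r):=e^{-rA}x$ satisfies
\[
\sup_{r\ge0}\|v(r)\|_\V+\|v\|_{L^2(0,\infty;\V)}+\|v'\|_{L^2(0,\infty;\Hi)}\le C\|x\|_\V.
\]
\end{lemma}

\begin{proof}
For $y\in\Hi$, coercivity gives $\frac{d}{dr}\|e^{-rA}y\|^2\le-2\delta\|e^{-rA}y\|_\V^2$. Hence
\[
\|e^{-rA}y\|\le\|y\|\qquad\text{and}\qquad 2\delta\int_0^\infty\|e^{-rA}y\|_\V^2\,dr\le\|y\|^2.
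\]
The choice $y=x$ bounds the middle term. The choice $y=Sx$ bounds the other two, because $e^{-rA}Sx=Sv(r)$, $C_1\|v\|_\V\le\|Sv\|$ and $\|v'\|=\|S^2v\|\le C_2\|Sv\|_\V$.
\end{proof}

\section{Key estimates}\label{s4}

The first estimate uses $K$ but not $N$. Under the smallness condition \eqref{small}, it corresponds to \cite[Proposition~4.5]{AO}.

\begin{proposition}\label{propV}
Assume \textup{[H1]--[H3]} with $\nu=0$, and \eqref{kato}. Let $I=(a,b)\subset(0,\tau)$ with $K(I)<\infty$. Let $u\in W(I)$ satisfy $u'+\A u=f\in L^2(I;\Hi)$ and $u(a)\in\V$. Then for every $t\in[a,b]$ we have $u(t)\in\V$ and
\begin{equation}\label{Vbound}
\|u(t)\|_\V\le Ce^{CK(I)}\left[\|u(a)\|_\V+\|f\|_{L^2(I;\Hi)}\right].
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\in I$ and $y\in\Hi$. Lions' theorem gives $z\in W(0,t-a)$ with
\[
z'(r)+\A(t-r)^*z(r)=0,\qquad z(0)=y.
\]
By \eqref{product}, the derivative of $s\mapsto(u(s),z(t-s))$ is $(f(s),z(t-s))$, so
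\begin{equation}\label{dual}
(u(t),y)=(u(a),z(t-a))+\int_a^t(f(s),z(t-s))\,ds.
\end{equation}

We estimate $z$ in terms of $\|y\|_{\V'}$. Let $T$ be the operator of Section~\ref{s3} at the fixed time $t$, and put $\omega_r:=\omega(t,t-r)$. Write $z'=-\A(t)^*z+(\A(t)-\A(t-r))^*z$. Lemma~\ref{lemT} and \eqref{T} give the first of the following inequalities, and \eqref{product} and [H3] give the second:
\begin{align*}
\frac{d}{dr}\|Tz\|^2&\le-2\alpha\|z\|^2+2C_1^{-1}\omega_r\|z\|_\V\|Tz\|,\\
\frac{d}{dr}\left(r\|z\|^2\right)&\le\|z\|^2-2\delta r\|z\|_\V^2.
\end{align*}
The negative term in each line controls the positive term in the other. Indeed, with $\beta:=(2\alpha\delta C_1^2)^{-1}$,
\[
2C_1^{-1}\omega_r\|z\|_\V\|Tz\|\le2\alpha\delta r\|z\|_\V^2+\beta\,\frac{\omega_r^2}{r}\,\|Tz\|^2.
\]
Hence the absolutely continuous function $E(r):=\|Tz(r)\|^2+\alpha r\|z(r)\|^2$ satisfies
\[
E'(r)+\alpha\|z(r)\|^2\le\beta\,\frac{\omega_r^2}{r}\,E(r)\qquad\text{for a.e. }r.
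\]
Since $\int_0^{t-a}\omega_r^2\,\frac{dr}{r}\le K(I)$, Gronwall's lemma yields
\[
\|Tz(t-a)\|^2+\alpha\int_0^{t-a}\|z(r)\|^2\,dr\le e^{\beta K(I)}\|Ty\|^2.
\]
Inserting this in \eqref{dual} and using \eqref{T}, we obtain
\[
|(u(t),y)|\le Ce^{CK(I)}\left[\|u(a)\|_\V+\|f\|_{L^2(I;\Hi)}\right]\|y\|_{\V'}\qquad(y\in\Hi).
\]
This inequality extends to the endpoints of $I$, because $u$ is continuous in $\Hi$. As $\Hi$ is dense in $\V'$ and $\V$ is reflexive, it shows that $u(t)\in\V$ and that \eqref{Vbound} holds.
\end{proof}

The second estimate does not use the square root property.

\begin{proposition}\label{propR}
Let $\B(t)\in\LL(\V,\V')$, $t\in\R$, be associated with forms that satisfy \textup{[H1]--[H3]} on $\R$ with $\nu=0$. Let $u\in W(\R)$. Assume that $g:=u'+\B u$ belongs to $L^2(\R;\Hi)$ and that
\begin{equation}\label{Q}
Q:=\iint_{s<t}\frac{\|(\B(t)-\B(s))u(s)\|_{\V'}^2}{(t-s)^2}\,ds\,dt<\infty.
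\end{equation}
Then $u\in H^1(\R;\Hi)$ and $\|u'\|_{L^2(\R;\Hi)}^2\le C\big[\|g\|_{L^2(\R;\Hi)}^2+Q\big]$.
\end{proposition}

\begin{proof}
Fix $h>0$ and put
\begin{gather*}
w(s):=u(s+h)-u(s),\qquad p(s):=\B(s+h)w(s),\\
q_h(s):=(\B(s+h)-\B(s))u(s).
\end{gather*}
Then $w'+p=g(\cdot+h)-g-q_h$. We apply the unitary Fourier transform in time and pair the result with $\hat w(\xi)\in\V$. With $m_h(\xi):=e^{ih\xi}-1$, we have $\hat w=m_h\hat u$ and
\begin{equation}\label{fourier}
i\xi\|\hat w\|^2+\langle\hat p,\hat w\rangle=m_h\,(\hat g,\hat w)-\langle\hat q_h,\hat w\rangle.
\end{equation}
The last three terms are integrable in $\xi$, hence so is the first. Therefore
\[
X:=\int_\R\left(|\xi|\,\|\hat w\|^2+\|\hat w\|_\V^2\right)d\xi<\infty.
\]
Plancherel's theorem, [H3] and [H2] give
\[
\Re\int_\R\langle\hat p,\hat w\rangle\,d\xi\ge\delta\int_\R\|\hat w\|_\V^2\,d\xi,
\qquad
\int_\R|\langle\hat p,\hat w\rangle|\,d\xi\le M\int_\R\|\hat w\|_\V^2\,d\xi.
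\]
Let $\kappa:=\delta/(M+1)$, so that $\delta-\kappa M=\kappa$. Multiply \eqref{fourier} by $1-i\kappa\sgn\xi$, integrate, and take real parts. The left side is at least $\kappa X$. Applying the Cauchy--Schwarz inequality on the right side, we get
\[
\kappa X\le(1+\kappa)\,X^{\frac12}\left(\int_\R\frac{|m_h|^2}{|\xi|}\|\hat g\|^2\,d\xi+\|q_h\|_{L^2(\R;\V')}^2\right)^{\frac12}.
\]
In particular,
\[
\int_\R|\xi|\,|m_h|^2\|\hat u\|^2\,d\xi\le X\le C\left(\int_\R\frac{|m_h|^2}{|\xi|}\|\hat g\|^2\,d\xi+\|q_h\|_{L^2(\R;\V')}^2\right).
\]
Now integrate over $h\in(0,\infty)$ against $dh/h^2$. Since
\[
\int_0^\infty|m_h(\xi)|^2\,\frac{dh}{h^2}=\pi|\xi|
\qquad\text{and}\qquad
\int_0^\infty\|q_h\|_{L^2(\R;\V')}^2\,\frac{dh}{h^2}=Q,
\]
the result is $\pi\int_\R\xi^2\|\hat u\|^2\,d\xi\le C\big(\pi\|g\|_{L^2(\R;\Hi)}^2+Q\big)$, as claimed.
\end{proof}

\section{Proof of the main result}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
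Recall that we may take $\nu=0$. Here $C$ may also depend on the partition and on the numbers $N(I_i)$ and $K(I_i)$. Let $u$ be the solution of \eqref{Pp}, and put $\Lambda:=\|u_0\|_\V+\|f\|_{L^2(0,\tau;\Hi)}$. Applying Proposition~\ref{propV} to $I_1,\dots,I_n$ in turn, we find that $u(t)\in\V$ and
\begin{equation}\label{sup}
\|u(t)\|_\V\le C\Lambda\qquad\text{for every }t\in[0,\tau].
\end{equation}

Let $I$ be one of the open intervals $I_i$, and let $[a,b]\subset I$ with $b-a\ge|I|/2$. We freeze the operator outside $[a,b]$ and continue $u$ by the two semigroups:
\[
\B(t):=\begin{cases}\A(a),&t<a,\\ \A(t),&a\le t\le b,\\ \A(b),&t>b,\end{cases}
\qquad
\tilde u(t):=\begin{cases}e^{-(a-t)A(a)}u(a),&t<a,\\ u(t),&a\le t\le b,\\ e^{-(t-b)A(b)}u(b),&t>b.\end{cases}
\]
The three pieces of $\tilde u$ match at $a$ and $b$, so $\tilde u\in W(\R)$ by Lemma~\ref{lemS}. The function $g:=\tilde u'+\B\tilde u$ equals $2\tilde u'$ on $(-\infty,a)$, $f$ on $(a,b)$, and $0$ on $(b,\infty)$. Lemma~\ref{lemS} and \eqref{sup} give
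\[
\|g\|_{L^2(\R;\Hi)}+\|\tilde u\|_{L^2(\R;\V)}+R\le C\Lambda,
\qquad\text{where }R:=\sup_{t\in\R}\|\tilde u(t)\|_\V.
\]

We next bound the integral \eqref{Q} for $\tilde u$. Its integrand vanishes if $t<a$ or $s>b$, and four regions remain. In each of the last three we first integrate out an unbounded variable. The contributions are at most
\begin{align*}
a<s<t<b:&\qquad R^2N(I),\\
s<a<t<b:&\qquad R^2\int_a^b\frac{\omega(t,a)^2}{t-a}\,dt\le R^2K(I),\\
a<s<b<t:&\qquad R^2\int_a^b\frac{\omega(b,s)^2}{b-s}\,ds\le R^2K(I),\\
s<a<b<t:&\qquad 4M^2\int_{-\infty}^a\frac{\|\tilde u(s)\|_\V^2}{b-s}\,ds\le\frac{8M^2}{|I|}\|\tilde u\|_{L^2(\R;\V)}^2.
\end{align*}
Thus $Q\le C\Lambda^2$, and Proposition~\ref{propR} gives $\|u'\|_{L^2(a,b;\Hi)}\le C\Lambda$ with $C$ independent of $a$ and $b$.

Let $[a,b]$ increase to $I$, and sum over the partition. The derivative $u'\in L^2(0,\tau;\V')$ then belongs to $L^2(0,\tau;\Hi)$, with norm at most $C\Lambda$. Hence $\A(t)u(t)=f(t)-u'(t)\in\Hi$, that is, $u(t)\in D(A(t))$, for almost every $t$. So $u$ solves \eqref{P}, and \eqref{apriori} follows from this bound and \eqref{sup}.

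Finally, the difference $w$ of two solutions of \eqref{P} satisfies $w(0)=0$ and $\frac{d}{dt}\|w\|^2=-2\Re\fra(t,w,w)\le0$. Therefore $w=0$.
\end{proof}

\section{Applications}\label{s6}

\noindent{\it -- Elliptic operators on $\R^d$.} Let $\Hi=L^2(\R^d)$, $\V=H^1(\R^d)$ and
\[
\fra(t,v,w)=\int_{\R^d}c(t,x)\nabla v\cdot\overline{\nabla w}\,dx,
\]
where the matrix $c$ is measurable, bounded and uniformly elliptic. Property \eqref{kato} holds by the solution of the Kato problem \cite{AHLMT}, and $\omega(t,s)\le\|c(t,\cdot)-c(s,\cdot)\|_\infty$. Theorem~\ref{main} therefore gives maximal regularity for all $u_0\in H^1(\R^d)$ whenever the integrals $N$ and $K$, formed with this upper bound, are finite on each interval of some partition.

\medskip
\noindent{\it -- Coefficients for which \eqref{small} fails.} Take $\tau=1$ and $c(t,x)=(1+\phi(t)c_0(x))\,\mathrm{Id}$, where $0\le c_0\in L^\infty(\R^d)$ is not zero. Then $\omega(t,s)$ is a positive constant times $|\phi(t)-\phi(s)|$, and we ignore this constant. With $t_j:=2^{-j}$ and $r_j:=\exp(-4^j)$, let
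\[
\phi:=\sum_{j\ge1}\phi_j,\qquad\phi_j(t):=2^{-j}\left(1-\frac{|t-t_j|}{r_j}\right)_+.
\]
Since $r_j\le t_j/8$, the supports of the $\phi_j$ are disjoint. The $H^{\frac12}(\R)$ seminorm is invariant under dilations, so that of $\phi_j$ is a constant times $2^{-j}$. Hence $N((0,1))<\infty$.

From $|\phi_j(t)-\phi_j(s)|\le2^{-j}\min(1,|t-s|/r_j)$ we get
\[
\int_0^1\frac{|\phi_j(t)-\phi_j(s)|^2}{|t-s|}\,ds\le
\begin{cases}3,&t\in\operatorname{supp}\phi_j,\\ 2\cdot4^{-j},&t\notin\operatorname{supp}\phi_j.\end{cases}
\]
Minkowski's inequality then gives $K((0,1))<\infty$, so Theorem~\ref{main} applies. On the other hand, $\phi$ vanishes on $(\frac34t_j,t_j-r_j)$, and so
\[
\int_0^{t_j}\frac{|\phi(t_j)-\phi(s)|^2}{t_j-s}\,ds\ge4^{-j}\log\frac{t_j}{4r_j}\longrightarrow1\qquad(j\to\infty).
\]
Thus $K((0,\tau_1))\ge1$ for every $\tau_1\in(0,1]$, and \eqref{small} fails. The hypotheses of Theorem~\ref{main} are therefore strictly weaker than those of Corollary~\ref{corAO}.

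\end{document}
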